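\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cs}{\mathcal{C}}
\newcommand{\ws}{\mathcal{W}}
\newcommand{\qs}{\mathcal{Q}}
\newcommand{\pcs}{\mathrm{P}(\mathcal{C})}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cx}{\mathrm{cx}}
\newcommand{\cat}{\mathrm{cat}}
\newcommand{\dist}{\mathrm{dist}}

\title{COMPLEXITY OF KINEMATIC MAPS BY AVERAGING}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Pave\v{s}i\'c's result that motion planning for the triple-roll wrist and for the 6-DOF arm needs at least four continuous rules. By averaging the final configurations chosen by the rules, we show that an arm with $n$ revolute joints needs $n+1$ rules as soon as one goal is attained by only finitely many configurations. The proof uses neither cohomology nor Lusternik--Schnirelmann category, and for the 6-DOF arm it gives seven rules. The bound four was also asserted for the universal joint. We show that it fails there, and that the exact value is three.
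\end{abstract}

\maketitle

\section{Introduction}

This paper is about the number of continuous rules needed to steer a robot arm. Consider an arm with $n$ revolute joints. Its configurations form a torus $T^n$, and a forward kinematic map $F\colon T^n\to\ws$ records the position of the end-effector. A planner receives a configuration $c$ and a goal $w\in\ws$, and has to return a path from $c$ to some point of $F^{-1}(w)$. The complexity $\cx(F)$ is the least number of continuous rules that together handle all pairs $(c,w)$.

Pave\v{s}i\'c introduced this invariant in \cite{P1}. The principal result of that paper, as formulated in its Conclusion, is that $\cx(F)\ge4$ for the universal joint, the triple-roll wrist and the 6-DOF arm. Our proof rests on the following observation (see Theorem \ref{thm:finite}):
\begin{center}
\begin{minipage}{115mm}
\emph{Fix a goal that is attained by finitely many configurations. If $m$ continuous rules lead to it from everywhere, then every point of the universal cover $\RR^n$ of $T^n$ is a convex combination of at most $m$ points lying over these configurations.}
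\end{minipage}
\end{center}
There are only countably many such points, so $m>n$. Together with an explicit planner, this leads to the following corrected and sharpened form of the result.

\begin{theorem}\label{thm:main}\
\begin{enumerate}
\item The universal joint $F\colon T^2\to S^2$ has $\cx(F)=3$.
\item The triple-roll wrist $F\colon T^3\to SO(3)$ has $4\le\cx(F)\le5$.
\item Every six-joint arm $F\colon T^6\to\ws$ has $\cx(F)\ge4$, both for $\ws=\RR^3\times SO(3)$ and for $\ws=SO(3)$. If $F\colon T^6\to\RR^3\times SO(3)$ is smooth and has rank $6$ somewhere, then $\cx(F)\ge7$, even when $\ws$ is cut down to the reachable set $F(T^6)$.
\end{enumerate}
\end{theorem}

Thus two of the three assertions of \cite{P1} hold in full, and the third is false. All references to \cite{P1} are to its arXiv version.

\subsection{Prior work}

The invariant $\cx(F)$ extends Farber's topological complexity \cite{F1}. In \cite{P1} the wrist is treated by means of relative complexity, partial inverse kinematic maps, a deformation of the set of regular configurations, and the known complexity of the torus. The outcome is $4\le\cx(F)\le6$. The 6-DOF arm is treated separately, by a cup-product estimate in $H^*(T^6\times SO(3);\ZZ_2)$. For the universal joint, Pave\v{s}i\'c's survey \cite[Example 5.4]{P2} is more cautious than \cite{P1}: it gives the value as 3 or 4 and leaves it undecided.

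The closest earlier work is \cite{P3}, which offers the shortest previous route to the lower bounds that we know. It is shown there, for a variant of the definition, that $\cx(F)\ge\cat(\ws)$ (Proposition 3.2), and that $\cx(F)$ is at least the category of the domain if some fibre can be contracted within the domain (Proposition 3.4). The device of freezing one half of the input is taken from those proofs. They reduce the problem to $\cat(SO(3))\ge4$ and $\cat(T^n)\ge n+1$. The standard proofs of these inequalities use relative cup products and the cohomology rings of the two spaces \cite{CLOT}. One also needs a neighbourhood extension theorem, because the domains of the rules are not open. For arbitrary domains such theorems are due to Srinivasan and Garc\'ia-Calcines, see \cite{GC}.

\subsection{Our contribution}

The two estimates of Section 3 can be deduced from the results just quoted, so what we contribute there is a direct proof. For the torus, one weighted average takes the place of category, cup products, the cohomology ring and the extension theorem. Besides path lifting it needs only Brouwer's fixed point theorem, and even that can be replaced by one integral. The same argument serves all three mechanisms, requires no analysis of their singularities, and allows rules with arbitrary domains. The average itself is a version of the classical map to the nerve of a cover, familiar from dimension theory \cite{HW}.

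The upper bounds use the usual way of planning on a torus, in which inputs are grouped by the number of exceptional coordinates \cite{F2,CP}. The additional idea is to leave the first joint at rest when the goal is singular. As far as we know, the value 3 for the universal joint and the upper bound 5 for the wrist are new. We neither use nor reprove the general inequalities of \cite[Section 3]{P1}, which are the tools of the original proof.

\subsection{Outline}

Section 2 recalls the definition, Section 3 contains the lower estimates, and Section 4 proves Theorem \ref{thm:main} one mechanism at a time. We write $T=\RR/2\pi\ZZ$, and $B(x,r)$ is the open Euclidean ball with centre $x$ and radius $r$.

\section{Complexity of a map}

Let $F\colon\cs\to\ws$ be a continuous map between nonempty spaces, and let $\pcs$ be the space of paths $[0,1]\to\cs$. The points of $\cs\times\ws$ are called \emph{queries}. A \emph{roadmap} on $\qs\subseteq\cs\times\ws$ is a continuous map $\rho\colon\qs\to\pcs$ such that
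$$\rho(c,w)(0)=c\qquad\text{and}\qquad F\big(\rho(c,w)(1)\big)=w.$$
Following \cite{P1}, the \emph{complexity} $\cx(F)$ is the least number of Euclidean neighbourhood retracts (ENRs) that cover $\cs\times\ws$ and admit roadmaps. It is infinite if there is no finite cover of this kind.

The ENR condition plays no part in our lower bounds. The domains in our upper bounds will be locally closed semialgebraic sets. These are locally compact and locally contractible \cite[Chapter 9]{BCR}, and every subset of Euclidean space with these two properties is an ENR \cite[IV.8.12]{Dold}.

We will use the lifting property of covering spaces: a path has a unique lift with a given starting point, and the lift depends continuously on the path and on that point.

\section{Estimates of $\cx(F)$}

\subsection{Kinematic maps with a finite fibre}

\begin{theorem}\label{thm:finite}
If $F\colon T^n\to\ws$ has a finite fibre $F^{-1}(w)$, then $\cx(F)\ge n+1$.
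\end{theorem}

\begin{proof}
Let $\rho_1,\ldots,\rho_m$ be roadmaps whose domains $\qs_1,\ldots,\qs_m$ cover $T^n\times\ws$, and let $p\colon\RR^n\to T^n$ be the projection. The set $\Lambda=p^{-1}(F^{-1}(w))$ is countable and discrete, and the sets $A_i=\{x\mid (p(x),w)\in\qs_i\}$ cover $\RR^n$. For $x\in A_i$, lift the path $\rho_i(p(x),w)$ so that it starts at $x$, and call its endpoint $e_i(x)$. The map $e_i\colon A_i\to\Lambda$ is continuous, hence locally constant, and it commutes with translations by $2\pi\ZZ^n$.

For each $x\in\RR^n$ choose $i$ with $x\in A_i$, and then $r>0$ such that $e_i$ is constant on $A_i\cap B(x,2r)$. Give the ball $B=B(x,r)$ the \emph{colour} $i$ and the \emph{target} $y_B=e_i(x)$. Keep finitely many of these balls that cover $[0,2\pi]^n$, and take all their translates by $2\pi\ZZ^n$, with the same colours and translated targets. This is a locally finite cover of $\RR^n$. If two of its balls have the same colour and meet, then the centre of the smaller lies in the double of the larger, so their targets agree. Hence the balls containing any given point have at most $m$ distinct targets.

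Now average the targets:
$$g(x)=\frac{\sum_B\varphi_B(x)\,y_B}{\sum_B\varphi_B(x)},\qquad\text{where}\quad\varphi_B(x)=\dist(x,\RR^n\setminus B).$$
The map $x\mapsto g(x)-x$ is continuous and periodic, so its norm is bounded by some $M>0$. For any $z\in\RR^n$, the map $x\mapsto z+x-g(x)$ therefore sends the closed ball of radius $M$ about $z$ into itself. By Brouwer's theorem it has a fixed point $x$, and then $g(x)=z$. Thus $g$ is onto.

On the other hand, each value of $g$ lies in the convex hull of at most $m$ points of $\Lambda$. There are countably many such hulls, and if $m\le n$ they all have volume zero. Therefore $m\ge n+1$.
\end{proof}

The proof only needs the image of $g$ to have positive volume, and calculus is enough for that. Take instead smooth weights $\varphi_B\ge0$ that are positive exactly on $B$ and are translated along with the balls. Then $g(x)=x+v(x)$ with $v$ smooth and periodic, and
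$$\int_{T^n}(dx_1+dv_1)\wedge\cdots\wedge(dx_n+dv_n)=(2\pi)^n,$$
because every term containing some $dv_k$ is exact. So the Jacobian determinant of $g$ is nonzero somewhere, and the image contains a ball.

\subsection{Kinematic maps to the space of orientations}

The next estimate is needed only when a six-joint arm is asked to attain an orientation and its location is ignored. The proof is the classical antipodal argument of Lusternik, Schnirelmann and Borsuk, applied directly to roadmaps. It uses the Borsuk--Ulam theorem \cite{Borsuk}: any three continuous odd functions $S^3\to\RR$ have a common zero.

\begin{proposition}\label{prop:orient}
Suppose that there are continuous maps $j\colon SO(3)\to\ws$ and $r\colon\ws\to SO(3)$ with $r\circ j=\mathrm{Id}$. Then $\cx(F)\ge4$ for every $F\colon\cs\to\ws$.
\end{proposition}

\begin{proof}
Let $\rho_1,\ldots,\rho_m$ be roadmaps whose domains $\qs_i$ cover $\cs\times\ws$. Let $q\colon S^3\to SO(3)$ be the double cover, and fix $c\in\cs$ and a point $s_0\in S^3$ over $r(F(c))$. The sets $A_i=\{s\mid(c,jq(s))\in\qs_i\}$ cover $S^3$, and we discard the empty ones. For $s\in A_i$, the lift of $r\circ F\circ\rho_i(c,jq(s))$ that starts at $s_0$ ends at $s$ or at $-s$. Let $E_i$ be the set of those $s$ for which it ends at $s$. The lift depends continuously on $s$ and is the same for $s$ and $-s$, so $A_i$ is the disjoint union of the relatively open sets $E_i$ and $-E_i$. The continuous odd function
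$$f_i(s)=\dist(s,-E_i)-\dist(s,E_i)$$
on $S^3$ thus has no zero in $A_i$. Hence the $f_i$ have no common zero, and $m\ge4$.
\end{proof}

\section{Examples and computations}

To apply Theorem \ref{thm:finite} we only have to find one suitable goal. For instance, a planar arm with $n$ joints reaches a point at maximal distance from its base in just one configuration. This gives the lower bound $n+1$ of \cite[Section 4.2]{P1}. We now turn to the three parts of Theorem \ref{thm:main}.

\subsection{Universal joint}\label{sec:universal}

The kinematic map is
$$F(\theta_1,\theta_2)=(\cos\theta_1\cos\theta_2,\ \sin\theta_1\cos\theta_2,\ \sin\theta_2).$$
The fibre over $(1,0,0)$ consists of $(0,0)$ and $(\pi,\pi)$, so $\cx(F)\ge3$ by Theorem \ref{thm:finite}.

We now construct three roadmaps. Given a query $(c,w)$ with $c=(\theta_1,\theta_2)$, let $b\in[-\frac\pi2,\frac\pi2]$ be the latitude of $w$. Let $a$ be the longitude of $w$ if $w$ is not a pole, and \emph{put $a=\theta_1$ if $w$ is a pole}. In both cases $F(a,b)=w$. Define $d=(d_1,d_2)\in[0,2\pi)^2$ by
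$$d_1\equiv a-\theta_1,\qquad d_2\equiv b-\theta_2\pmod{2\pi}.$$
The path $\rho(c,w)(t)=c+td$ answers the query, and $\rho$ is continuous on every set on which $d$ is continuous.

The set $\{d_1=0\}$ consists of the queries $(c,F(\theta_1,\beta))$ with $c\in T^2$ and $|\beta|\le\frac\pi2$, so it is compact. Its complement contains no polar goals, so $d_1$ is continuous there. Since latitude is continuous on the whole sphere, $\{d_2=0\}$ is also closed and $d_2$ is continuous on its complement.

For $j=0,1,2$, let $\qs_j$ be the set of queries for which exactly $j$ coordinates of $d$ are nonzero. Near a point of $\qs_j$, those $j$ coordinates are continuous and remain nonzero. Within $\qs_j$ the other coordinates must then remain zero. Hence $d$ is continuous on $\qs_j$. The sets $\qs_j$ are semialgebraic, and they are locally closed because $\qs_0$ and $\qs_0\cup\qs_1$ are closed. This proves that $\cx(F)=3$. It gives the same value for the definition by closed filtrations used in \cite{P3}.

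The argument for four roadmaps in \cite[Section 4.3]{P1} infers that a domain must approach one of its own polar queries from two different directions. Our cover shows that this need not happen. The set $\qs_2$ contains no polar query, while $\qs_0$ and $\qs_1$ approach theirs only along the meridian of longitude $\theta_1$.

\subsection{Triple-roll wrist}

Let $X(\theta)$ and $Z(\theta)$ be the rotations by $\theta$ about the first and third coordinate axes, and let $N=(0,0,1)$. Up to the naming of the axes, the kinematic map is
$$F(\theta_1,\theta_2,\theta_3)=Z(\theta_1)X(\theta_2)Z(\theta_3).$$
The vector $F(\theta_1,\theta_2,\theta_3)N=(\sin\theta_1\sin\theta_2,\,-\cos\theta_1\sin\theta_2,\,\cos\theta_2)$ is the position of the universal joint with angles $\theta_1+\frac\pi2$ and $\theta_2+\frac\pi2$. To attain $w\in SO(3)$, the first two joints must bring this vector to $wN$, and the third angle is then uniquely determined. A goal with $wN=(1,0,0)$ thus has exactly two preimages, and Theorem \ref{thm:finite} gives $\cx(F)\ge4$.

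For the upper bound, let $d_1,d_2$ be the displacements that Section \ref{sec:universal} prescribes for the goal $wN$, and define $d_3\in[0,2\pi)$ by
$$Z(\theta_3+d_3)=X(-\theta_2-d_2)\,Z(-\theta_1-d_1)\,w.$$
With $d=(d_1,d_2,d_3)$, the path $c+td$ again answers the query. The reduction of $d$ modulo $2\pi$ is continuous on each of the two sets $\{d_1=0\}$ and $\{d_1\ne0\}$. Put $\varepsilon_k=0$ if $d_k=0$ and $\varepsilon_k=1$ otherwise. Then $d$ itself is continuous on each set where $\varepsilon=(\varepsilon_1,\varepsilon_2,\varepsilon_3)$ is constant. Let
$$\ell=2\varepsilon_1+\varepsilon_2+\varepsilon_3\in\{0,1,2,3,4\}.$$

When we pass from a given query to a sufficiently close one, $\varepsilon_1$ and $\varepsilon_2$ cannot decrease. If $\varepsilon_1$ increases, then $\ell$ increases, whatever happens to $\varepsilon_3$. If $\varepsilon_1$ is unchanged, then $\varepsilon_3$ cannot decrease either. So $\ell$ does not decrease, and it stays the same only if $\varepsilon$ does. It follows that the sets $\{\ell\le j\}$ are closed and that $\varepsilon$ is locally constant on each level set of $\ell$. The five level sets are therefore locally closed semialgebraic sets on which $d$ is continuous, and $\cx(F)\le5$.

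\subsection{6-DOF joint}

Let $F\colon T^6\to\RR^3\times SO(3)$ be smooth and of rank 6 at some point, which is what it means for the end-effector to have six degrees of freedom. The image of $F$ has nonempty interior. By Sard's theorem the critical values have measure zero, so the image contains a regular value. Its fibre is discrete and compact, hence finite. Theorem \ref{thm:finite} gives $\cx(F)\ge7$ for $\ws=F(T^6)$ and for every larger working space.

Without any assumption on the rank, Proposition \ref{prop:orient} gives $\cx(F)\ge4$ for $\ws=\RR^3\times SO(3)$ and for $\ws=SO(3)$. This completes the proof of Theorem \ref{thm:main}.

We have included all three working spaces for the following reason. The estimate in \cite[Section 4.5]{P1} is stated for $\RR^3\times SO(3)$. That space contains unreachable goals, because $T^6$ is compact, so the complexity there is in fact infinite. The informative choices are the reachable set and $SO(3)$, the latter being the space whose cohomology is used in \cite{P1}. On the reachable set some nondegeneracy assumption is unavoidable: if all six axes coincide, then $F$ is the sum of the angles and two roadmaps suffice.

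\section{Conclusion}

The lower bounds for the universal joint, the triple-roll wrist and the 6-DOF arm have a single source: countably many simplices with at most $n$ vertices cannot fill $\RR^n$. One nonsingular goal therefore forces 3, 4 and 7 roadmaps, respectively. For the universal joint the singular goals cost nothing more. For the wrist they cost at most one more roadmap, and we have not decided whether its complexity is 4 or 5.

\begin{thebibliography}{99}

\bibitem{BCR} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{Borsuk} K. Borsuk, Drei S\"atze \"uber die $n$-dimensionale euklidische Sph\"are, \emph{Fund. Math.} 20 (1933), 177--190.

\bibitem{CP} D. C. Cohen, G. Pruidze, Motion planning in tori, arXiv:math/0703069.

\bibitem{CLOT} O. Cornea, G. Lupton, J. Oprea, D. Tanr\'e, \emph{Lusternik--Schnirelmann Category}, Math. Surveys Monogr. 103, Amer. Math. Soc., 2003.

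\bibitem{Dold} A. Dold, \emph{Lectures on Algebraic Topology}, Springer, 1972.

\bibitem{F1} M. Farber, Topological complexity of motion planning, \emph{Discrete Comput. Geom.} 29 (2003), 211--221.

\bibitem{F2} M. Farber, Instabilities of robot motion, \emph{Topology Appl.} 140 (2004), 245--266.

\bibitem{GC} J. M. Garc\'ia-Calcines, A note on covers defining relative and sectional categories, arXiv:1905.07199.

\bibitem{HW} W. Hurewicz, H. Wallman, \emph{Dimension Theory}, Princeton University Press, 1941.

\bibitem{P1} P. Pave\v{s}i\'c, Complexity of the forward kinematic map, arXiv:1708.00698.

\bibitem{P2} P. Pave\v{s}i\'c, A topologist's view of kinematic maps and manipulation complexity, arXiv:1707.03899.

\bibitem{P3} P. Pave\v{s}i\'c, Topological complexity of a map, arXiv:1809.09021.

\end{thebibliography}

\end{document}
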